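\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\begin{document}

\def\R{{\mathbb R}} \def\FF{{\mathcal S}} \def\EE{{\mathcal E}}
\def\Art{{\rm Art}} \def\supp{{\rm supp}} \def\go{\rightsquigarrow}

\title{\bf Word reduction without insertions in infinite type Artin-Tits groups, and applications to the Dehornoy-Godelle conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dehornoy and Godelle conjectured that, in any Artin-Tits group, a word representing $1$ can be emptied by braid relations, subword reversings and cancellations, with no insertion of a trivial factor. We study a stronger statement, Property D, concerning the words that represent an element of a product of two standard parabolic subgroups. From a suitable set $\EE$ of edges of a Coxeter graph $\Gamma$ we construct a CAT(0) complex, and we use curve shortening in this complex to prove that $\Gamma$ has Property D if and only if all its full subgraphs containing no edge of $\EE$ have Property D. We deduce the conjecture for a family which contains all the two-dimensional Artin-Tits groups, all the even ones, all those with no subgraph of type $A_3$, $B_3$ or $H_3$, and those of FC type, and which is closed under joining graphs by labels at least $4$. The general case is not settled.
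\end{abstract}

\section{Introduction}

We first fix the terminology. Let $S$ be a finite set, let $(m_{s,t})_{s,t\in S}$ be a Coxeter matrix over $S$, and let $\Gamma$ be its {\it Coxeter graph}. Thus the edges of $\Gamma$ are the pairs $\{s,t\}$ with $m_{s,t}\ge 3$, and $m_{s,t}$ is the label of such an edge. The {\it Artin-Tits group} $A$ of $\Gamma$ has one generator $\sigma_s$ for each $s\in S$, and one relation
\[
\sigma_s\sigma_t\sigma_s\cdots=\sigma_t\sigma_s\sigma_t\cdots\qquad(m_{s,t}\text{ letters on each side})
\]
for each pair $s\ne t$ with $m_{s,t}\neq\infty$. Adding the relations $\sigma_s^2=1$ gives the {\it Coxeter group} of $\Gamma$. When the latter is finite, $\Gamma$ is of {\it spherical type}. For $X\subset S$ we write $\Gamma_X$ for the full subgraph spanned by $X$, and $A_X$ for the subgroup generated by $\{\sigma_s;\ s\in X\}$. Van der Lek \cite{Lek} showed that $A_X$ is the Artin-Tits group of $\Gamma_X$ and that $A_X\cap A_Y=A_{X\cap Y}$. A {\it word on $X$} is a word in the letters $\sigma_s^{\pm1}$, $s\in X$. The element represented by a word $\omega$ is written $\bar\omega$.

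\bigskip\noindent
Tits \cite{Tits} proved that a word representing $1$ in a Coxeter group can be emptied by braid relations and deletions of squares. Dehornoy and Godelle \cite{DG} proposed a counterpart of this theorem for $A$. They call {\it special transformations} the following operations on words.
\begin{itemize}
\item Delete a factor $\sigma_s\sigma_s^{-1}$ or $\sigma_s^{-1}\sigma_s$.
\item Replace $v$ by $v'$, or $v^{-1}$ by $v'^{-1}$, where $v=v'$ is a defining relation.
\item Replace $v^{-1}v'$ by $uu'^{-1}$, where $vu=v'u'$ is a defining relation and $v,v'$ are nonempty.
\item Replace $vv'^{-1}$ by $u^{-1}u'$, where $uv=u'v'$ is a defining relation and $v,v'$ are nonempty.
\end{itemize}
We write $\omega\go\omega'$ if finitely many such operations lead from $\omega$ to $\omega'$. The graph $\Gamma$ has {\it Property H} if every word representing $1$ can be transformed in this way into the empty word.

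\bigskip\noindent
{\bf Conjecture} (Dehornoy, Godelle \cite{DG}). {\it Every Coxeter graph has Property H.}

\bigskip\noindent
Godelle and Paris \cite{GP} reduced the $K(\pi,1)$ and word problems to the graphs with no label $\infty$, and solutions to both problems for all Artin-Tits groups have recently been given by OpenAI \cite{OA1}, \cite{OA2}. The algorithm of \cite{OA2} computes with complexes of modules rather than by rewriting, and Property H is a separate question. Its difficulty is that $\go$ is not symmetric, so a van Kampen diagram cannot be traversed in an arbitrary order. Some lengthening of words is unavoidable, even for braids \cite{Ver}. The conjecture is also closely tied to multifraction reduction (see \cite{DHR}).

\bigskip\noindent
Property H was established in \cite{DG} for the graphs of {\it FC type}, where every full subgraph with no label $\infty$ is of spherical type, and by Godelle and Rees \cite{GR} for the graphs of sufficiently large type. The closest other work is that of Blasco-Garc\'ia, Cumplido, Holt, Morris-Wright and Rees \cite{BCHMR}, who rewrite words into geodesics in the absence of $A_3$ and $B_3$ subdiagrams. These results rest on normal forms or on a detailed description of geodesic words.

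\bigskip\noindent
Our approach is geometric, and it applies to a stronger property. We say that $\Gamma$ has {\it Property D} if, for all $J,J'\subset S$ and every word $\omega$ with $\bar\omega\in A_JA_{J'}$, there are a word $\mu$ on $J$ and a word $\mu'$ on $J'$ such that $\omega\go\mu\mu'$. The case $J=J'=\emptyset$ is Property H. A special transformation turns a word on $X$ into a word on $X$, hence Property D passes to full subgraphs.

\bigskip\noindent
Let $\EE$ be a set of edges of $\Gamma$, and let $\Gamma^\EE$ be the Coxeter graph on $S$ obtained by erasing the other edges. We call $\EE$ {\it admissible} if (1) $\EE$ contains all the edges labeled by $\infty$, and (2) whenever $\{s,t\}\in\EE$ and a third vertex $r$ is joined in $\Gamma$ to $s$ or to $t$, the graph $\Gamma^\EE_{\{r,s,t\}}$ is not of spherical type. A {\it block} is a subset of $S$ which contains no edge of $\EE$. Here is our main result.

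\bigskip\noindent
{\bf Theorem 4.1.} {\it Let $\EE$ be admissible. Then $\Gamma$ has Property D if and only if $\Gamma_X$ has Property D for every block $X$.}

\bigskip\noindent
The set of edges labeled by $\infty$ is always admissible. This choice gives a reduction of the same kind as in \cite{GP}, and as in the treatment of FC type in \cite{DG}. The new point is that edges with finite labels can be erased as well. In particular, the conjecture holds for all two-dimensional Artin-Tits groups, for all even Artin-Tits groups, and more generally when $\Gamma$ has no full subgraph of type $A_3$, $B_3$ or $H_3$ (Corollary 5.2).

\bigskip\noindent
We do not prove the conjecture in full. For instance, if $\Gamma$ is of type $\tilde A_3$ or $\tilde E_8$, then only the empty set is admissible, and Theorem 4.1 says nothing.

\bigskip\noindent
The proof uses the coset complex $\Phi(\Gamma,\FF)$ of \cite{GP}, where $\FF$ is the family of spherical subsets of $\Gamma^\EE$, with a metric taken from the Coxeter group of $\Gamma^\EE$. Its two extreme cases are the cubical metric and the Moussong metric of Charney and Davis \cite{CD}. Charney \cite{Cha} proved that the latter is CAT(0) in the absence of $A_3$, $B_3$ and $H_3$, and Section 3 follows these arguments. The main step is to show that replacing a short arc by a geodesic can be realized by special transformations. We then apply Birkhoff's curve shortening process (see \cite{Bow}).

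\bigskip\noindent
Section 2 contains two results on spherical type groups. In Section 3 we construct the metric and prove that it is CAT(0). In Section 4 we relate words to geodesics and prove Theorem 4.1. The applications are in Section 5.

\section{Special transformations in spherical type}

In this section $\Gamma$ is of spherical type. We recall from \cite{BS} and \cite{Del} that the Artin-Tits monoid $A^+$ embeds in $A$, and that the relation $\alpha\le\beta\Leftrightarrow\alpha^{-1}\beta\in A^+$ makes $A$ a lattice, with operations $\wedge$ and $\vee$. If $\alpha\le\beta\le\delta$ and $\alpha,\delta$ lie in the same left coset of $A_J$, then so does $\beta$. Any two elements of such a coset have a lower and an upper bound in it, so the coset is also closed under $\wedge$ and $\vee$.

\bigskip\noindent
The next lemma is the standard computation of irreducible fractions by subword reversing.

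\bigskip\noindent
{\bf Lemma 2.1} (see \cite[Section 1.3]{DG}). {\it Let $\omega$ represent $\alpha$. Then $\omega\go\mu\nu$ for every positive word $\mu$ representing $1\vee\alpha$ and every negative word $\nu$ representing $(1\vee\alpha)^{-1}\alpha$. The same holds for every negative word $\mu$ representing $1\wedge\alpha$ and every positive word $\nu$ representing $(1\wedge\alpha)^{-1}\alpha$.}

\bigskip\noindent
Consequently, if $1\le\beta\le1\vee\alpha$, then $\omega$ can be transformed into a word that begins with any prescribed positive word for $\beta$. If $1\wedge\alpha\le\beta\le1$, the same is true with a negative word.

\bigskip\noindent
{\bf Proposition 2.2.} {\it Every Coxeter graph of spherical type has Property D.}

\bigskip\noindent
{\bf Proof.} Let $\omega$ represent $\alpha\in A_JA_{J'}$. Set $P=A_J$ and $P'=\alpha A_{J'}$, and take $\kappa\in P\cap P'$. The element $\kappa\wedge(1\vee\alpha)$ lies between $\kappa\wedge1$ and $\kappa$, and also between $\kappa\wedge\alpha$ and $\kappa$, so it belongs to $P\cap P'$. We may therefore assume that $\kappa\le1\vee\alpha$.

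\bigskip\noindent
Set $\beta=1\vee\kappa\in P$. As $1\le\beta\le1\vee\alpha$, we have $\omega\go\mu_1\omega_1$, where $\mu_1$ is a word on $J$ representing $\beta$. Next, set $\lambda=\kappa\vee(\beta\wedge\alpha)$. From $\kappa\le\lambda\le\beta$ and $\kappa\le\lambda\le\kappa\vee\alpha$ we get $\lambda\in P\cap P'$. Moreover $1\wedge\beta^{-1}\alpha\le\beta^{-1}\lambda\le1$, thus $\omega_1\go\mu_2\omega_2$, where $\mu_2$ is a word on $J$ representing $\beta^{-1}\lambda$. Finally, $\bar\omega_2=\lambda^{-1}\alpha$ and $1\vee\bar\omega_2$ belong to $A_{J'}$, so Lemma 2.1 transforms $\omega_2$ into a word on $J'$. \qed

\bigskip\noindent
For the rest of the section, $S$ has two elements, joined by an edge with finite label $m\ge3$.

\bigskip\noindent
{\bf Proposition 2.3.} {\it Let $\nu=\sigma_{s_1}^{n_1}\cdots\sigma_{s_k}^{n_k}$, where $0\le k\le m$, the $n_j$ are nonzero, and $s_j\ne s_{j+1}$. Then $\omega\go\nu$ for every word $\omega$ representing $\bar\nu$.}

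\bigskip\noindent
We prepare the proof by recalling the Garside normal form. Let $\Delta$ be the alternating product of length $m$. Every $y\in A$ has a unique expression $y=\Delta^px_1\cdots x_q$, where the $x_i$ are positive alternating words of lengths between $1$ and $m-1$, and the last letter of $x_i$ is the first letter of $x_{i+1}$. The integer $\sup(y)=p+q$ is the least $n$ such that $y\le\Delta^n$. If $q\ge1$, we call $x_q$ the {\it tail} of $y$.

\bigskip\noindent
{\bf Lemma 2.4.} {\it Write $S=\{r,t\}$, and suppose that $y$ has a tail of length $\ell$ which ends with $\sigma_r$.
\begin{enumerate}
\item $y\sigma_r$ has tail $\sigma_r$, and $\sup(y\sigma_r)=\sup(y)+1$.
\item $\sup(y\sigma_t)=\sup(y)$. If $\ell\le m-2$, then $y\sigma_t$ has a tail of length $\ell+1$ ending with $\sigma_t$.
\item If $\ell\ge2$, then $\sup(y\sigma_r^{-1})=\sup(y)$, and $y\sigma_r^{-1}$ has a tail of length $\ell-1$ ending with $\sigma_t$.
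\item $\sup(y\sigma_t^{-1})=\sup(y)$, and $y\sigma_t^{-1}$ has a tail of length $m-1$ ending with $\sigma_r$.
\end{enumerate}}

\noindent
{\bf Proof.} The first three parts can be read off the normal form. For the last one, write $\Delta=\sigma_tz$, where $z$ has length $m-1$ and begins with $\sigma_r$. The map $\tau(x)=\Delta x\Delta^{-1}$ permutes the generators, so
\[
y\sigma_t^{-1}=yz\Delta^{-1}=\Delta^{p-1}\tau(x_1)\cdots\tau(x_q)\tau(z)
\]
is a normal form. Its tail $\tau(z)=\Delta\sigma_t^{-1}$ ends with $\sigma_r$. \qed

\bigskip\noindent
{\bf Proof of Proposition 2.3.} We use induction on the length of $\nu$. If $\nu$ is empty, apply Lemma 2.1. The substitution $\sigma_s\mapsto\sigma_s^{-1}$ preserves $\go$, so we may otherwise assume that $n_1>0$. Set $c=1\vee\bar\nu$. It is enough to prove that $\sigma_{s_1}\le c$: then $\omega\go\sigma_{s_1}\omega'$, and the inductive hypothesis applies to $\omega'$.

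\bigskip\noindent
Suppose that $\sigma_{s_1}\not\le c$, and set $y_j=c^{-1}\sigma_{s_1}^{n_1}\cdots\sigma_{s_j}^{n_j}$. We have $\sup(y_0)\le0<\sup(y_0\sigma_{s_1})$. By part 2 of Lemma 2.4, either $y_0$ is a power of $\Delta$, or its tail ends with $\sigma_{s_1}$. In both cases $y_1$ has tail $\sigma_{s_1}$. We claim that $\sup(y_j)>0$ for $1\le j\le k$, and that the following holds for $1\le j<k$.
\begin{itemize}
\item[(a)] If $n_j>0$, then $y_j$ has a tail of length at most $j$ which ends with $\sigma_{s_j}$.
\item[(b)] If $n_j<0$, then $y_j$ has a tail of length at least $m-j+1$ which ends with $\sigma_{s_{j+1}}$.
\end{itemize}
This is true for $j=1$. Assume it for some $j<k$, and consider the signs of $n_j$ and $n_{j+1}$.

\bigskip\noindent
If $n_{j+1}>0$, then $\sup(y_{j+1})\ge\sup(y_j)$, and we only need to check (a) when $j+1<k$, in which case $j\le m-2$. For $n_j>0$, part 2 and then part 1 of Lemma 2.4 give a tail of length at most $j+1$ ending with $\sigma_{s_{j+1}}$. For $n_j<0$, part 1 gives the tail $\sigma_{s_{j+1}}$.

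\bigskip\noindent
If $n_{j+1}<0<n_j$, then part 4 applies to each letter of $\sigma_{s_{j+1}}^{n_{j+1}}$. If both exponents are negative, then the tail of $y_j$ has length at least $m-j+1\ge2$, so part 3 applies to the first letter and part 4 to the others. In both cases $\sup$ is unchanged, and the new tail has length at least $m-j$ and does not end with $\sigma_{s_{j+1}}$.

\bigskip\noindent
The claim follows. In particular $\sup(c^{-1}\bar\nu)>0$, which contradicts $\bar\nu\le c$. \qed

\section{The complex $\Phi$ and its metric}

From now on $\Gamma$ is arbitrary and $\EE$ is admissible. Let $W^\EE$ be the Coxeter group of $\Gamma^\EE$, and let $\FF$ be the family of $X\subset S$ such that $W^\EE_X$ is finite. This family contains the blocks, and all the pairs $\{s,t\}$ with $m_{s,t}\ne\infty$. By admissibility, an edge of $\EE$ contained in $X\in\FF$ is a connected component of $\Gamma_X$. So
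\begin{equation}\label{dec}
X=X_0\sqcup X_1\sqcup\dots\sqcup X_p\quad\text{and}\quad A_X=A_{X_0}\times A_{X_1}\times\dots\times A_{X_p}\,,
\end{equation}
where $X_0$ is a block and $X_1,\dots,X_p$ are edges of $\EE$ with finite labels.

\bigskip\noindent
Let $\Phi$ be the simplicial complex of chains in the set of cosets $\alpha A_X$, with $\alpha\in A$ and $X\in\FF$, ordered by inclusion. We call $X$ the {\it type} of $\alpha A_X$. The vertices $A_X$ span a subcomplex $K$, whose translates $\alpha K$ are the {\it chambers}. A point lies in $\alpha K$ if and only if $\alpha$ belongs to the smallest coset of its carrier simplex. In particular, if $\alpha K$ meets the open star of $\delta A_X$, then $\alpha\in\delta A_X$. For $J\subset S$, let $\Phi_J$ be the subcomplex spanned by the cosets contained in $A_J$.

\bigskip\noindent
The complex $K$ is also the fundamental chamber of the Davis complex of $W^\EE$. The cell of type $X$ of the Davis complex is the convex hull, in the canonical Euclidean representation $\R^X$ of $W^\EE_X$, of the orbit of the point of the fundamental cone at distance $1$ from all its walls. Moussong's theorem states that this piecewise Euclidean complex is CAT(0) (see \cite{Mou}, \cite[Chapter 12]{Dav}). We give every chamber of $\Phi$ the piecewise Euclidean structure of $K$, and we give $\Phi$ the resulting length metric $d$. There are finitely many shapes of simplices, so $\Phi$ is a complete geodesic space \cite[I.7.19]{BH}.

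\bigskip\noindent
{\bf Theorem 3.1.} {\it The space $\Phi$ is CAT(0), and $\Phi_J$ is convex in $\Phi$ for every $J\subset S$.}

\bigskip\noindent
We need a description of $\Phi$ near its vertices. For $X\in\FF$, let $D_X\subset\R^X$ be the closed fundamental cone of $W_X^\EE$, whose walls are indexed by $X$. Let $Q_X$ be the quotient of $A_X\times D_X$ in which $(\alpha,x)$ and $(\beta,x)$ are identified when $\alpha^{-1}\beta\in A_Y$, where $Y$ is the set of walls containing $x$. It is a piecewise Euclidean cone, covered by the {\it chambers} $\alpha D_X$. The decomposition \eqref{dec} gives a metric product
\[
Q_X=Q_{X_0}\times Q_{X_1}\times\dots\times Q_{X_p}\,.
\]

\bigskip\noindent
The space $Q_X$ is the cone over the {\it Artin-Tits complex} $\Art(\Gamma_X)$. The vertices of this complex are the cosets $\alpha A_{X\setminus\{s\}}$, with $\alpha\in A_X$ and $s\in X$, and a set of vertices is a simplex when the cosets have a common element. We use the following facts from \cite[Lemma 4.4 and Proposition 4.5]{GP}: $\Art(\Gamma_X)$ is a flag complex, and the elements $\alpha$ whose chamber contains a given simplex form a left coset of a standard parabolic subgroup of $A_X$.

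\bigskip\noindent
{\bf Lemma 3.2.} {\it For every $X\in\FF$ the space $Q_X$ is CAT(0).}

\bigskip\noindent
{\bf Proof.} It suffices to treat the factors. If $X$ is a block, then $D_X$ is an orthant. Since $\Art(\Gamma_X)$ is flag, Gromov's criterion applies \cite[II.5.18 and II.3.14]{BH}. If $X$ is an edge with label $m$, then $D_X$ is a sector of angle $\pi/m$. The graph $\Art(\Gamma_X)$ has no cycle with fewer than $2m$ edges \cite[Lemma 6]{AS}, so $Q_X$ is again CAT(0). \qed

\bigskip\noindent
{\bf Lemma 3.3.} {\it Let $X\in\FF$. There are a CAT(0) cone $C_X$ and a locally isometric identification of the open star $U$ of the vertex $A_X$ with an open subset of $Q_X\times C_X$, such that:
\begin{enumerate}
\item for $\alpha\in A_X$, a point $(q,c)\in U$ lies in $\alpha K$ if and only if $q\in\alpha D_X$;
\item for $J\supset X$, whether a point $(q,c)\in U$ lies in $\Phi_J$ depends only on $c$.
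\end{enumerate}}

\noindent
{\bf Proof.} In the Davis complex, the vertex of $K$ of type $X$ is the center of a cell of type $X$. The tangent cone at this point is $\R^X\times C_X$, where $C_X$ is the normal cone of the cell. It is CAT(0) by Moussong's theorem, hence so is $C_X$. The edges of $K$ going to smaller types lie in $\R^X$. Those going to larger types are fixed by $W^\EE_X$, so they lie in $C_X$. The tangent cone of $K$ is $D_X\times C_X$.

\bigskip\noindent
In $\Phi$, the chambers at the vertex $A_X$ are the $\alpha K$ with $\alpha\in A_X$, and they are glued by the rule defining $Q_X$. The tangent cone of $\Phi$ is therefore $Q_X\times C_X$. It contains the open star as an open subset, and (1) holds. The coordinate $c$ determines the types larger than $X$ in the carrier of $(q,c)$, which gives (2). \qed

\bigskip\noindent
{\bf Proof of Theorem 3.1.} Each defining relation of $A$ lives in some $A_X$ with $X\in\FF$, so $A$ is the direct limit of these groups. Since $K$ is a cone, it follows that $\Phi$ is connected and simply connected \cite[II.12.21]{BH}. By Lemmas 3.2 and 3.3 the links of its vertices are CAT(1). Hence $\Phi$ is CAT(0) \cite[II.5.4]{BH}.

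\bigskip\noindent
Let $\hat\Gamma$ be obtained by gluing two copies of $\Gamma$ along $\Gamma_J$, and by putting the label $\infty$ between any two vertices lying in different copies of $S\setminus J$. The two copies of $\EE$ together with the new edges form an admissible set. The corresponding complex $\hat\Phi$ is CAT(0), and exchanging the two copies defines an isometry of $\hat\Phi$. The fixed set of this isometry is a convex subcomplex which contains $\Phi_J$. Its vertices have types contained in $J$, and two adjacent vertices with such types lie in the same left coset of $A_J$. Being connected, the fixed set is equal to $\Phi_J$.

\bigskip\noindent
Thus the geodesic of $\hat\Phi$ between two points of $\Phi_J$ stays in $\Phi_J$. The inclusion $\Phi\to\hat\Phi$ does not increase distances, so this path is also a geodesic of $\Phi$. \qed

\section{Words and geodesics}

This section is devoted to the proof of the main result.

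\bigskip\noindent
{\bf Theorem 4.1.} {\it Let $\EE$ be admissible. Then $\Gamma$ has Property D if and only if $\Gamma_X$ has Property D for every block $X$.}

\bigskip\noindent
The ``only if'' part was observed in Section 1. We assume until the end of the section that $\Gamma_X$ has Property D for every block $X$.

\bigskip\noindent
Let $\omega$ be a word of length $\ell$, and let $1=\alpha_0,\alpha_1,\dots,\alpha_\ell$ be the elements represented by its prefixes. Let $\beta\in A$, and let $\gamma:[0,1]\to\Phi$ be a path. We say that $\omega$ {\it carries $\gamma$ from $\beta$} if there are $0=t_0\le t_1\le\dots\le t_{\ell+1}=1$ such that
\[
\gamma([t_j,t_{j+1}])\subset\beta\alpha_jK\qquad\text{for all }0\le j\le\ell\,.
\]
We then say that the $j$-th letter is {\it read at time} $t_j$. Several letters may be read at the same time. We omit $\beta$ when it is $1$ or is clear from the context. A word carries a concatenation of paths if and only if it is a product of words that carry these paths in succession. For words on $X$ and paths in $Q_X$ we use the same definition, with $D_X$ in place of $K$. Geodesics have constant speed, possibly zero.

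\bigskip\noindent
The key local statement is the following.

\bigskip\noindent
{\bf Proposition 4.2.} {\it Let $X\in\FF$, let $\omega$ be a word on $X$ representing $\alpha$, and let $\gamma$ be a geodesic of $Q_X$ from a point of $D_X$ to a point of $\alpha D_X$. Then $\omega\go\omega'$ for some word $\omega'$ which carries $\gamma$.}

\bigskip\noindent
We first prove it for the two kinds of factors in \eqref{dec}.

\bigskip\noindent
{\bf Lemma 4.3.} {\it Proposition 4.2 holds if $X$ is an edge of $\EE$.}

\bigskip\noindent
{\bf Proof.} Let $m$ be the label of $X$. Suppose that $\gamma$ meets the apex of $Q_X$ at time $t$. Then $\gamma([0,t])\subset D_X$ and $\gamma([t,1])\subset\alpha D_X$. The apex lies in every chamber, so $\omega$ itself carries $\gamma$, all its letters being read at time $t$.

\bigskip\noindent
Otherwise,$\gamma$ projects onto a geodesic of length less than $\pi$, possibly a point, in the graph $\Art(\Gamma_X)$, whose edges have length $\pi/m$. Let $v_1,\dots,v_k$ be the successive vertices on this geodesic, endpoints included. We have $k\le m$. If $k=0$, then $\gamma$ lies in the interior of $D_X$, so $\alpha=1$ and Lemma 2.1 applies.

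\bigskip\noindent
Assume $k\ge1$. Set $\beta_0=1$ and $\beta_k=\alpha$. For $0<j<k$, let $\beta_jD_X$ be the chamber over the edge $[v_j,v_{j+1}]$. The chambers $\beta_{j-1}D_X$ and $\beta_jD_X$ both contain the ray over $v_j$, hence $\beta_{j-1}^{-1}\beta_j=\sigma_{s_j}^{n_j}$. The letters $s_j$ alternate, and $n_j\ne0$ for $1<j<k$. The word $\nu=\sigma_{s_1}^{n_1}\cdots\sigma_{s_k}^{n_k}$ carries $\gamma$, its $j$-th power being read when $\gamma$ lies over $v_j$. By Proposition 2.3, $\omega\go\nu$. \qed

\bigskip\noindent
{\bf Lemma 4.4.} {\it Proposition 4.2 holds if $X$ is a block.}

\bigskip\noindent
{\bf Proof.} Here $Q_X$ is a union of orthants. A point $x$ has a coordinate $x_v\ge0$ for each vertex $v$ of $\Art(\Gamma_X)$, and its support $\supp(x)$ is a simplex, possibly empty. Setting one coordinate to zero is a $1$-Lipschitz retraction of $Q_X$. Since geodesics are unique, each set $\{x;\ x_v=0\}$ is convex. In particular, $\supp\,\gamma(t)\subset\supp\,\gamma(0)\cup\supp\,\gamma(1)$ for all $t$. (This is a standard feature of orthant spaces; see \cite{BHV}.)

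\bigskip\noindent
Write $\supp\,\gamma(1)=F\sqcup N$, where $F$ consists of the vertices that belong to the chamber $D_X$. We argue by induction on $|N|$.

\bigskip\noindent
If $N=\emptyset$, then $\gamma$ lies in $D_X$. The elements whose chamber contains $\gamma(1)$ form a subgroup $A_J$, and $\alpha\in A_J$. Property D transforms $\omega$ into a word on $J$. This word carries $\gamma$, all its letters being read at time $1$.

\bigskip\noindent
Suppose that $N\ne\emptyset$. For $u\in N$, the coordinate $\gamma(t)_u$ vanishes exactly on an interval $[0,b_u]$ with $b_u<1$. Choose $v\in N$ such that $b=b_v$ is minimal. Then $\gamma([0,b])\subset D_X$. Set $G=\supp\,\gamma(b)$. The set $F\cup G$ is a simplex of the chamber $D_X$, and $F\cup\{v\}$ is a simplex of the chamber $\alpha D_X$. The set $G\cup\{v\}$ is a simplex too, since it is contained in $\supp\,\gamma(t)$ for $t$ slightly larger than $b$. As $\Art(\Gamma_X)$ is flag, $F\cup G\cup\{v\}$ is a simplex.

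\bigskip\noindent
The elements whose chamber contains $F\cup G$ form a subgroup $A_J$. Those whose chamber contains $F\cup\{v\}$ form a coset $\alpha A_{J'}$. We have just shown that these two sets meet, that is, $\alpha\in A_JA_{J'}$. By Property D, $\omega\go\mu\mu'$, where $\mu$ is a word on $J$ and $\mu'$ is a word on $J'$. The word $\mu$ carries $\gamma|_{[0,b]}$, all its letters being read at time $b$. Furthermore $\bar\mu\in A_J\cap\alpha A_{J'}$, so the chamber $\bar\mu D_X$ contains $F\cup G\cup\{v\}$. The inductive hypothesis therefore applies to the word $\mu'$ and the geodesic $\bar\mu^{-1}\gamma|_{[b,1]}$. \qed

\bigskip\noindent
{\bf Proof of Proposition 4.2.} If $m_{s,t}=2$, then one special transformation exchanges adjacent letters $\sigma_s^{\pm1}$ and $\sigma_t^{\pm1}$, whatever their signs. So, with the notation of \eqref{dec}, we have $\omega\go\omega_0\omega_1\cdots\omega_p$, where $\omega_i$ is a word on $X_i$. The projection $\gamma_i$ of $\gamma$ to $Q_{X_i}$ is a geodesic. By Lemmas 4.3 and 4.4, $\omega_i\go\omega_i'$ for some word $\omega'_i$ carrying $\gamma_i$. Using commutations, merge $\omega'_0,\dots,\omega'_p$ into one word in which the letters appear in the order of their reading times. This word carries $\gamma$. \qed

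\bigskip\noindent
We return to $\Phi$. Its barycentric coordinates are uniformly Lipschitz, and every point has a coordinate at least $1/(|S|+1)$. We can thus fix $\varepsilon>0$ such that, for every $x\in\Phi$, the closed ball $B(x,2\varepsilon)$ lies in the open star of some vertex of the carrier of $x$. Balls are convex, and local geodesics of a CAT(0) space are geodesics. Hence, after a translation, Lemma 3.3 embeds this ball isometrically in some $Q_X\times C_X$.

\bigskip\noindent
{\bf Lemma 4.5.} {\it Suppose that $\omega$ carries from $\beta$ a path contained in $B(x,\varepsilon)$.
\begin{enumerate}
\item We have $\omega\go\omega'$ for some word $\omega'$ which carries from $\beta$ the geodesic with the same endpoints.
\item If $x$ lies in a translate of $\Phi_J$, then $\omega$ is a word on $J$.
\end{enumerate}}

\noindent
{\bf Proof.} Let $\delta A_X$ be a vertex of the carrier of $x$ whose open star contains $B(x,2\varepsilon)$. Each chamber $\beta\alpha_jK$ meets this open star, so $\beta\alpha_j\in\delta A_X$ for all $j$. It follows that $\omega$ is a word on $X$. If $x$ lies in a translate of $\Phi_J$, then $X\subset J$, which proves (2).

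\bigskip\noindent
For (1), translate so that $\beta=1$ and $\delta A_X=A_X$. The geodesic lies in the ball, and its projection to $Q_X$ is a geodesic from $D_X$ to $\bar\omega D_X$. We conclude by Proposition 4.2 and part 1 of Lemma 3.3. \qed

\bigskip\noindent
{\bf Lemma 4.6.} {\it Let $\Psi$ be a translate of $\Phi_J$, let $y$ be a point at distance at most $\varepsilon$ from $\Psi$, and let $z$ be the point of $\Psi$ nearest to $y$. Then every chamber containing $y$ contains the segment $[z,y]$.}

\bigskip\noindent
{\bf Proof.} After a translation, $\Psi=\Phi_J$ and $B(z,2\varepsilon)$ lies in the open star of a vertex $A_X$ with $X\subset J$. Write $y=(q,c)$ and $z=(q',c')$ in $Q_X\times C_X$. If $q'\ne q$, move $q'$ slightly toward $q$ and keep $c'$ fixed. By part 2 of Lemma 3.3, this gives a point of $\Phi_J$ closer to $y$ than $z$, which is impossible. So the $Q_X$-coordinate is constant on $[z,y]$, and part 1 of Lemma 3.3 applies. \qed

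\bigskip\noindent
{\bf Proof of Theorem 4.1.} Let $\omega$ represent $\alpha\in A_JA_{J'}$. The subcomplexes $\Psi=\Phi_J$ and $\Psi'=\alpha\Phi_{J'}$ are closed and convex. Let $\pi$ and $\pi'$ be the nearest point projections onto them. Choose $\kappa\in A_J\cap\alpha A_{J'}$. The vertex $o=\kappa A_\emptyset$ lies in $\Psi\cap\Psi'$. Set $f(x)=d(o,x)^2$.

\bigskip\noindent
We call a sequence $Z=(z_0,\dots,z_n)$ of points of $\Phi$ {\it reachable} if:
\begin{itemize}
\item $z_0\in\Psi$, $z_n\in\Psi'$, and $d(z_{i-1},z_i)\le\varepsilon$ for all $i$;
\item $\omega\go\mu\nu\mu'$, where $\mu$ is a word on $J$, $\mu'$ is a word on $J'$, and $\nu$ carries from $\bar\mu$ the broken geodesic through $z_0,\dots,z_n$.
\end{itemize}
By part 2 of Lemma 4.5, it is enough to find a reachable sequence of total length at most $\varepsilon$, for then $\nu$ is a word on $J$.

\bigskip\noindent
{\bf Step 1.} There is a reachable sequence. Indeed, let $\sigma_{s_j}^{\pm1}$ be the $j$-th letter of $\omega$. Then $\omega$ carries the edge path
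\[
\alpha_0A_\emptyset,\ \alpha_0A_{\{s_1\}},\ \alpha_1A_\emptyset,\ \alpha_1A_{\{s_2\}},\ \dots,\ \alpha_\ell A_\emptyset\,,
\]
and we cut this path into $n\ge1$ geodesic segments of length at most $\varepsilon$. The integer $n$ is now fixed.

\bigskip\noindent
{\bf Step 2.} Let $Z$ be reachable, and let $y_i$ be the midpoint of $[z_{i-1},z_i]$ for $1\le i\le n$. Set $z'_0=\pi(y_1)$ and $z'_n=\pi'(y_n)$. For $0<i<n$, let $z'_i$ be the midpoint of $[y_i,y_{i+1}]$. We show that $Z'=(z'_0,\dots,z'_n)$ is reachable.

\bigskip\noindent
The points $z'_{i-1}$ and $z'_i$ are within $\varepsilon/2$ of $y_i$, so the first condition holds. Cut the broken geodesic at $y_1,\dots,y_n$, and let $\nu=\nu_0\nu_1\cdots\nu_n$ be the corresponding factorization. By part 2 of Lemma 4.5, $\nu_0$ is a word on $J$ and $\nu_n$ is a word on $J'$. We absorb them into $\mu$ and $\mu'$ respectively. For $0<i<n$, the word $\nu_i$ carries a path in $B(z_i,\varepsilon)$. By part 1 of Lemma 4.5, it can be transformed so as to carry $[y_i,y_{i+1}]$.

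\bigskip\noindent
The middle word now carries the broken geodesic through $y_1,\dots,y_n$. By Lemma 4.6, its first chamber contains $[z'_0,y_1]$ and its last chamber contains $[y_n,z'_n]$. It therefore carries the broken geodesic through
\[
z'_0,\ y_1,\ z'_1,\ y_2,\ \dots,\ y_n,\ z'_n\,.
\]
We cut this path at the points $z'_i$ and apply part 1 of Lemma 4.5 in each ball $B(y_i,\varepsilon)$. The resulting word carries the broken geodesic through $z'_0,\dots,z'_n$.

\bigskip\noindent
{\bf Step 3.} Set
\[
E(Z)=\frac{f(z_0)+f(z_n)}2+\sum_{i=1}^{n-1}f(z_i)\,.
\]
The CAT(0) inequality gives
\[
f(y_i)\le\frac{f(z_{i-1})+f(z_i)}2-\frac14\,d(z_{i-1},z_i)^2\,,
\]
and likewise $f(z'_i)\le(f(y_i)+f(y_{i+1}))/2$ for $0<i<n$. The projections $\pi$ and $\pi'$ fix $o$ and do not increase distances, so $f(z'_0)\le f(y_1)$ and $f(z'_n)\le f(y_n)$. Adding these inequalities, we get
\[
0\le E(Z')\le\sum_{i=1}^nf(y_i)\le E(Z)-\frac14\sum_{i=1}^nd(z_{i-1},z_i)^2\,.
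\]
As long as the total length exceeds $\varepsilon$, Step 2 therefore lowers $E$ by at least $\varepsilon^2/(4n)$. After finitely many repetitions we obtain a reachable sequence of total length at most $\varepsilon$. \qed

\section{Applications}

The connected spherical graphs with three vertices are $A_3$, $B_3$ and $H_3$. Let $\Gamma^\flat$ be the graph obtained from $\Gamma$ by erasing every edge that lies in a full subgraph of one of these three types.

\bigskip\noindent
{\bf Theorem 5.1.} {\it Assume that $\Gamma_X$ is of spherical type whenever $\Gamma^\flat_X$ is. Then $\Gamma$ has Property D. In particular, the Dehornoy-Godelle conjecture holds for $\Gamma$.}

\bigskip\noindent
{\bf Proof.} Let $\EE$ be the set of edges of $\Gamma^\flat$. It contains the edges labeled by $\infty$. Let $\{s,t\}\in\EE$, and let $r$ be a third vertex joined in $\Gamma$ to $s$ or to $t$. If $\Gamma^\flat_{\{r,s,t\}}$ were spherical, then $\Gamma_{\{r,s,t\}}$ would be spherical and connected, and $\{s,t\}$ would have been erased. So $\EE$ is admissible. If $X$ is a block, then $\Gamma^\flat_X$ has no edge, hence $\Gamma_X$ is spherical. The result follows from Proposition 2.2 and Theorem 4.1. \qed

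\bigskip\noindent
{\bf Corollary 5.2.} {\it Properties D and H hold in each of the following cases.
\begin{enumerate}
\item $\Gamma$ has no full subgraph of type $A_3$, $B_3$ or $H_3$.
\item $A$ has dimension at most two, that is, no three vertices span a spherical graph.
\item No edge of $\Gamma$ is labeled by $3$. This includes the even Artin-Tits groups.
\item $\Gamma$ has at most three vertices.
\item $\Gamma$ is of FC type.
\end{enumerate}}

\noindent
{\bf Proof.} In case 1 we have $\Gamma^\flat=\Gamma$, and cases 2 and 3 are contained in case 1. A graph with at most three vertices is spherical or falls under case 2. In case 5, if $\Gamma^\flat_X$ is spherical, then $\Gamma_X$ has no label $\infty$, so it is spherical. \qed

\bigskip\noindent
{\bf Remark.} Graphs of sufficiently large type fall under case 1. Thus Corollary 5.2 contains the cases of the conjecture proved in \cite{DG} and \cite{GR}.

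\bigskip\noindent
Our last application concerns the relatively extra-large groups introduced by Juh\'asz \cite{Juh} and studied geometrically by Goldman \cite{Gol}.

\bigskip\noindent
{\bf Corollary 5.3.} {\it Let $S=S_1\sqcup\dots\sqcup S_p$, and assume that $m_{s,t}\ge4$ whenever $s$ and $t$ lie in different parts. Then $\Gamma$ has Property D if and only if every $\Gamma_{S_i}$ has Property D.}

\bigskip\noindent
{\bf Proof.} Let $\EE$ consist of the edges between different parts and the edges labeled by $\infty$. Three vertices that are not all in one part span at least two edges of $\EE$ with labels at least $4$, so they do not span a spherical subgraph of $\Gamma^\EE$. Hence $\EE$ is admissible. Every block lies in a single part, and Theorem 4.1 applies. \qed

\bigskip\noindent
{\bf Remark.} Taking the $\Gamma_{S_i}$ spherical and all labels finite, we obtain Property H for connected non-spherical graphs that have no label $\infty$ and contain any prescribed spherical graph, for example $E_8$. Such groups lie outside the families of \cite{DG}, \cite{GR} and \cite{BCHMR}.

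\end{document}
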